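\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Vb}{\overline V}
\newcommand{\nt}{\nabla_\theta}
\newcommand{\bD}{\mathbf D}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\sA}{\mathsf A}
\newcommand{\sT}{\mathsf T}
\newcommand{\sS}{\mathsf S}

\begin{document}

\title[$\Gamma$-convergence of kinetic large deviation functionals]{$\Gamma$-convergence of kinetic large deviation functionals: arbitrary sequences, stability criteria and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barr\'e, Bernardin, Ch\'etrite, Chopra and Mariani identified the diffusive limit of the kinetic rate functional of slow-fast interacting diffusions. They assumed a unique, linearly dissipative equilibrium, and obtained the lower bound for sequences having an expansion in the scaling parameter. We show that these assumptions do not imply $\Gamma$-convergence, in the weak topology or in $L^1$. We then prove $\Gamma$-convergence in both topologies, with no condition on the initial data, under either a Liouville condition or an entropy condition. For the Vicsek model this covers exactly the subcritical range. Near a given equilibrium a spectral condition suffices, without uniqueness or dissipativity.
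\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Take $N$ particles, each with a position $q_i\in\R^n$ and an internal state $\theta_i$ in a compact Riemannian manifold $\mc M$. The positions are slow, $\dot q_i=\ve V(\theta_i)$, and $\theta_i$ diffuses with generator
\begin{equation}\label{eq:model}
\Delta_\theta+\Big[B-\frac1{|\mc V_i|}\sum_{j\in\mc V_i}F(\cdot,\theta_j)\Big]\cdot\nt ,
\end{equation}
where $\mc V_i$ is the set of particles within a given distance of $q_i$. The basic example is the Vicsek model with coupling $K\in\R$, in dimension $n\ge2$:
\begin{equation}\label{eq:vicsek}
\mc M=\mathbb S^{n-1},\qquad V(\theta)=\theta,\qquad B=0,\qquad F(\theta,\theta')=-K\nt(\theta\cdot\theta').
\end{equation}

When $N\to\infty$ and then the interaction range tends to $0$, the large deviations of the empirical density are formally governed by a functional $\mc I_T^\ve$ of Dawson--G\"artner type \cite{DG}. Theorem 1 of Barr\'e, Bernardin, Ch\'etrite, Chopra and Mariani \cite{BBCCM} states that $\mc I^\ve_T$ $\Gamma$-converges, as $\ve\to0$, to a functional $\mc I_T$ of Macroscopic Fluctuation Theory \cite{MFT}. It assumes that the fast dynamics has a unique equilibrium $G$ and that its linearization is dissipative. As those authors point out, no topology is specified, and the lower bound is proved only for sequences $f+\ve f_1+\ve^2f_2+O(\ve^3)$. They name uniqueness of $G$ as the main limitation.

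The closest rigorous results we know concern other models. Duong, Lamacz, Peletier and Sharma \cite{DLPS} prove a liminf inequality in the overdamped limit of the Vlasov--Fokker--Planck equation, starting from a free energy bound. Linear Boltzmann equations are treated variationally in \cite{BBB}, and joint diffusive and mean field limits with nonlocal forces in \cite{DGP,GPSV}. For local alignment, see the formal derivations \cite{DFL,FBNB} and the stability theory of constant states in \cite{BF}.

In this paper we treat arbitrary sequences. The difficulty is that oscillations at the spatial scale $\ve$ can be cheap and still carry a macroscopic current. We show that this happens under the assumptions of \cite{BBCCM}, even for a symmetric, positive semidefinite interaction. We then prove that, given a positive diffusivity, only two things can obstruct $\Gamma$-convergence: a neutral mode of the linearized kinetic equation, or a nontrivial eternal solution of the nonlinear one. The second obstruction disappears near $G$, which gives a theorem for models with several equilibria. Separately, an explicit entropy condition gives the global result for weak interactions with any drift $B$, and for \eqref{eq:vicsek} whenever $K<n$.

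The limit functional, the corrected test function and the first order recovery sequence are those of \cite{BBCCM}. Bounding the Fisher information by the rate functional is a classical idea, used in \cite{DLPS}. So is deducing an estimate from a Liouville theorem by compactness \cite{Simon}. Our counterexample uses a three-wave resonance, like the criterion for discontinuous transitions in \cite{CGPS}. As in \cite{BBCCM}, the results concern the functionals, and we do not justify the limit $N\to\infty$.

\subsection{Plan}
Section \ref{sec:model} sets up the kinetic model and Section \ref{sec:main} states the two theorems. They are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}. Section \ref{sec:open} lists what remains open. The appendices contain two lemmas on linear equations and the verification of the assumptions.

\section{From the microscopic model to the kinetic equation}\label{sec:model}

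\subsection{Microscopic models}
The manifold $\mc M$ is compact, connected and without boundary, and $d\theta$ is its normalized volume. The fields $V,B,F$ are smooth, and $B,F$ need not be gradients. An elliptic diffusion coefficient, such as the function $\Gamma$ of \cite{BBCCM}, can be absorbed in the metric. We do not treat degenerate noise. Throughout we assume:
\begin{itemize}
\item[(V)] for $p\in\R^n\setminus\{0\}$, there is no point at which all derivatives of positive order of $p\cdot V$ vanish.
\end{itemize}
For analytic $V$ this is equivalent to the spanning condition of \cite{BBCCM}, which says that no $p\cdot V$ is constant. For smooth $V$ it is stronger. The difference matters only in Appendix \ref{app:lin}.

\subsection{Kinetic equation and local equilibria}
We disintegrate a nonnegative measure on $\R^n\times\mc M$ as $f=\rho(dq)g_q(d\theta)$, with $g_q$ a probability, and we identify measures with their densities when these exist. Put $F(g)=\int F(\cdot,\theta')g(d\theta')$ and
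\[
\mc D(f)=\Delta_\theta f-\nt\cdot\big(f\,[B-F(g)]\big).
\]
This operator is homogeneous of degree one. An \emph{equilibrium} is a smooth positive probability density $G$ on $\mc M$ with $\mc D(G)=0$. We fix one, write $\langle\cdot\rangle_G$ for the average under it, and set $\Vb=V-\langle V\rangle_G$. The symbol $\nabla$ is the gradient in $q$. In the moving frame and on the diffusive time scale, the kinetic equation is $A^\ve(f)=0$, where
\[
A^\ve(f)=\ve\partial_tf+\Vb\cdot\nabla f-\ve^{-1}\mc D(f).
\]

\section{Main results: $\Gamma$-convergence of the rate functional as $\ve\to0$}\label{sec:main}

\subsection{Preliminaries on topologies}
Let $\mc X$ be the set of measurable paths $(f_t)_{t\in[0,T]}$ of probability measures on $\R^n\times\mc M$, identified with the measures $f_t\,dt$. \emph{Weak} convergence is tested against bounded continuous functions. \emph{Strong} convergence is in the total variation norm $\|\cdot\|$, which is the $L^1$ norm for densities. Write $z=(t,q)$ and
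\[
\mc X_\delta=\{f\in\mc X:\ \|g_z-G\|\le\delta\ \text{ for $\rho$-a.e. }z\}.
\]
The density $\rho$ is unrestricted in $\mc X_\delta$. We measure the distance to local equilibrium by
\[
\nu(dz)=\|g_z-G\|^2\rho_t(dq)\,dt,\qquad \mc N_T(f)=\nu([0,T]\times\R^n).
\]

\subsection{Kinetic large deviation functional}
The functional $\frac14\int_0^T\|A^\ve(f)\|_{-1,f}^2\,dt$ of \cite{BBCCM} is defined on $\mc X$ by
\begin{equation}\label{eq:Ieps}
\mc I_T^\ve(f)=\inf\Big\{\frac14\int|h|^2df\ :\ A^\ve(f)=-\nt\cdot(fh)\ \text{ in distributions}\Big\}.
\end{equation}
A path of finite cost has a weakly continuous version (Appendix \ref{app:lin}), which we always use.

\subsection{Linearized operator}
Let $\mc A=\Delta_\theta+[B-F(G)]\cdot\nt$ and $F_0(\theta,\theta')=F(\theta,\theta')-F(G)(\theta)$. A dagger denotes the adjoint for $d\theta$. Then $\mc A^\dagger G=0$, and $|F_0(g)|\le\|F\|_\infty\|g-G\|$ for every probability $g$. The linearization of $\mc D$ at $G$ is $\mc Lu=\mc A^\dagger u+\nt\cdot(GF_0(u))$, and
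\begin{equation}\label{eq:split}
\mc D(f)=\mc A^\dagger f+\nt\cdot\big(fF_0(g)\big)=\mc Lf+\nt\cdot\big(\rho(g-G)F_0(g)\big).
\end{equation}
The operator $\mc L$ is Fredholm of index zero. If $\ker\mc L=\R G$, there are therefore smooth $\R^n$-valued functions $\psi,\omega,\xi$, of zero integral, with
\[
\mc L^\dagger\psi=-\Vb,\qquad \mc L\omega=-G\Vb,\qquad \mc L\xi=\nt\cdot(G\nt\psi).
\]
The diffusivity and the mobility are
\[
\bD_{k\ell}=\tfrac12\langle\psi_k\Vb_\ell+\psi_\ell\Vb_k\rangle_G,\qquad
\bs_{k\ell}=\langle\nt\psi_k\cdot\nt\psi_\ell\rangle_G .
\]
The matrix $\bs$ is positive definite, since no $p\cdot V$ with $p\neq0$ is constant. By duality,
\begin{equation}\label{eq:dual}
\int\Vb_k\,\omega_\ell\,d\theta=\langle\psi_k\Vb_\ell\rangle_G,\qquad \int\Vb_k\,\xi_\ell\,d\theta=\bs_{k\ell}.
\end{equation}
The limit functional is $+\infty$ unless $f=\rho G$, and then it equals $\frac14\int_0^T\|\partial_t\rho-\nabla\cdot\bD\nabla\rho\|^2_{-1,\rho\bs}\,dt$. That is,
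\begin{equation}\label{eq:I}
\mc I_T(\rho G)=\sup_{\varphi\in C_c^\infty((0,T)\times\R^n)}\ -\int\big(\partial_t\varphi+\bD:\nabla^2\varphi+\nabla\varphi\cdot\bs\nabla\varphi\big)\,d\rho .
\end{equation}

\subsection{Statement of the results}
We use the following conditions.
\begin{itemize}
\item[(K)] $\ker\mc L=\R G$, and $\bD$ is positive definite.
\item[(S)] \emph{No neutral mode.} For $(\tau,k)\in\R^{1+n}\setminus\{0\}$, the equation $\mc Lu=i(\tau+k\cdot\Vb)u$ has only the solution $u=0$.
\item[(L)] \emph{Liouville property.} If $f\ge0$ is locally integrable on $\R^{1+n}\times\mc M$, solves $A^1(f)=0$, and $\int_{|z|\le R}f$ grows at most polynomially in $R$, then $f$ is a constant multiple of $G$.
\item[(D)] \emph{Dissipativity}, as in \cite{BBCCM}. For smooth real $u\ne0$ of zero integral, $\int G^{-1}u\,\mc Lu\,d\theta<0$.
\item[(E)] \emph{Entropy condition.} There is $\kappa>0$ such that, for smooth $v>0$ with $\langle v\rangle_G=1$,
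\[
-\int\mc D(vG)\log v\,d\theta=\Big\langle\frac{|\nt v|^2}v+F_0(vG)\cdot\nt v\Big\rangle_G\ \ge\ \kappa\Big\langle\frac{|\nt v|^2}v\Big\rangle_G .
\]
\end{itemize}
Condition (E) implies (D), and (D) implies (K) and (S); see Appendix \ref{app:ex}.

We say that \emph{coercivity holds on} $\mc Y$, where $\mc Y$ is $\mc X$ or $\mc X_\delta$, if there is $C$ such that
\begin{equation}\label{eq:C}
\mc N_T(f)\le C\ve^2\big[\mc I_T^\ve(f)+\log(T/\ve^2)\big]\qquad\text{for all }\ve>0,\ T\ge2\ve^2,\ f\in\mc Y .
\end{equation}
The initial measure is arbitrary and does not enter this bound.

\begin{Theorem}\label{thm:1}
Assume {\rm(K)}.
\begin{enumerate}
\item If {\rm(S)} holds, then coercivity holds on $\mc X_\delta$ for some $\delta>0$.
\item If {\rm(S)} and {\rm(L)} hold, or if {\rm(E)} holds, then coercivity holds on $\mc X$.
\item If coercivity holds on $\mc Y$, then $\mc I_T^\ve$ $\Gamma$-converges to $\mc I_T$ on $\mc Y$, both weakly and strongly. More precisely, for paths in $\mc Y$:
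\begin{enumerate}
\item if $f^\ve\to f$ weakly, then $\liminf\mc I_T^\ve(f^\ve)\ge\mc I_T(f)$;
\item every $f$ is the strong limit of paths $f^\ve$ with $\limsup\mc I_T^\ve(f^\ve)\le\mc I_T(f)$;
\item if $\mc I_T^\ve(f^\ve)$ is bounded and $(\rho_0^\ve)$ is tight, then along a subsequence $\rho_t^\ve\to\rho_t$ weakly, uniformly in $t$, and $f^\ve\to\rho G$ weakly.
\end{enumerate}
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:2}
Assume {\rm(K)} in the first two statements.
\begin{enumerate}
\item Coercivity on some $\mc X_\delta$, $\delta>0$, implies {\rm(S)}, so the two are equivalent. Coercivity on $\mc X$ implies {\rm(L)} for smooth positive solutions that are periodic in space-time.
\item If there is a second equilibrium, the liminf inequality fails on $\mc X$ for strong convergence.
\item There is a model with $\mc M=\mathbb T^2$, $n=2$, $B=0$ and $F=\nt W$, where $V,W$ are trigonometric polynomials and $W$ is symmetric and positive semidefinite, with the following properties. The equilibrium is unique, {\rm(D)} holds, and there are $f^\ve\to f$ strongly with $\sup_\ve\mc I_T^\ve(f^\ve)<\infty=\mc I_T(f)$.
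\item There is a model of the same form, with a unique equilibrium and satisfying {\rm(K)}, and paths such that $f^\ve/f\to1$ uniformly and $\limsup\mc I_T^\ve(f^\ve)<\mc I_T(f)$.
\end{enumerate}
\end{Theorem}

By (3), Theorem 1 of \cite{BBCCM} does not hold in the weak or the strong topology under its stated assumptions. By (4), (D) cannot be replaced by the kernel condition, as is suggested after that theorem, even for uniform convergence. Neither example has the expansion assumed in \cite{BBCCM}, so the computation made there is not contradicted.

\begin{corollary}\label{cor}
The conclusions of Theorem \ref{thm:1}(3) hold on $\mc X$ in the following cases.
\begin{enumerate}
\item The drift $B$ is arbitrary, and $\|F\|_\infty$ is below a threshold depending on $\mc M$ and $B$.
\item The model is \eqref{eq:vicsek}, with $G=1$ and $K<n$. Then
\[
\bD=\frac{\rm Id}{(n-1)(n-K)},\qquad \bs=\frac{n\,\rm Id}{(n-1)(n-K)^2}.
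\]
This range is optimal: $\psi$ does not exist for $K=n$, and the liminf inequality fails for $K>n$.
\end{enumerate}
\end{corollary}

The first case includes, at weak coupling, the non-reversible Shinomoto--Kuramoto models proposed in \cite[Section 5.2]{BBCCM}. The corollary is proved in Appendix \ref{app:ex}.

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof1}

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $\eta$ be the probability density on $\R^n$ proportional to $e^{-\langle q\rangle}$, and let $\eta_R(q)=R^{-n}\eta(q/R)$. Then $|\nabla\eta_R|\le\eta_R/R$ and $|\nabla^m\eta_R|\le C_mR^{-m}\eta_R$. Relative entropy is denoted by $H(\cdot|\cdot)$.

\subsection{Kinetic units and first estimates}
Dividing $t$ by $\ve^2$ and $q$ by $\ve$ turns $\mc I_T^\ve$ into $\mc I^1_\Theta$, where $\Theta=T/\ve^2$, and $\mc N_T$ into $\ve^2\mc N_\Theta$. So we may take $\ve=1$ when proving \eqref{eq:C}. Put $\mc K=\partial_t+\Vb\cdot\nabla-\mc A^\dagger$. A \emph{controlled solution} is a weakly continuous path of nonnegative measures, of finite positive mass, together with $h\in L^2(f)$, such that
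\begin{equation}\label{eq:ctrl}
\mc Kf=\nt\cdot\big(f\,[F_0(g)-h]\big).
\end{equation}
Let $e(dz)$ be the marginal of $|h|^2f$, and $|e|$ its mass. We must show that controlled solutions of mass one on $[0,\Theta]$ satisfy
\begin{equation}\label{eq:C1}
\mc N_\Theta(f)\le C(|e|+\log\Theta).
\end{equation}

If $f=\rho g=uG$ is a density on $\mc M$, then for every $c\ge0$
\begin{equation}\label{eq:hell}
\rho\|g-G\|^2\le8\operatorname{Var}_G\sqrt u\le8\big\|\sqrt f-\sqrt{cG}\big\|^2_{L^2(\mc M)} .
\end{equation}
Indeed $\rho\|g-G\|\le\iint|u(\theta)-u(\theta')|\,G(d\theta)G(d\theta')$. Factor the difference of squares and apply the Cauchy--Schwarz inequality.

Let $\tilde f=f-\rho G$, $J=\int\Vb\tilde f\,d\theta$ and $\zeta=\langle\Vb\otimes\Vb\rangle_G^{-1}\Vb$. Integrating \eqref{eq:ctrl} over $\mc M$ against $1$ and $\zeta$ gives
\begin{equation}\label{eq:mom}
\begin{split}
\partial_t\rho&=-\nabla\cdot J,\\
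\nabla\rho&=-\partial_t\!\int\zeta\tilde f-\int\zeta\,\Vb\cdot\nabla\tilde f+\int(\mc A\zeta)\tilde f+\int f\,[h-F_0(g)]\cdot\nt\zeta .
\end{split}
\end{equation}
Let $\chi(t,q)=\chi_1(t)\eta(q)$, with $\chi_1$ a smooth even probability density supported in $(-1,1)$. The derivatives of $\chi$ are bounded by multiples of $\tilde\chi=\mathbf 1_{|t|\le1}\eta$. Define
\[
\hat\rho=\chi*\rho,\qquad \hat J=\chi*J,\qquad \Sigma=-\hat J\cdot\nabla\hat\rho/\hat\rho .
\]
Thus $\Sigma$ is the entropy production of the smoothed density. Since $|J|\le C\rho$, the first equation in \eqref{eq:mom} shows that $\log(\rho_t*\eta)(q)$ is Lipschitz in $z$, with a constant independent of $f$. Hence
\begin{equation}\label{eq:mass}
\tilde\chi*\rho\le C\hat\rho,\qquad \rho_s(\{q':|q'-q|\le R\})\le C_R\,\hat\rho(t,q)\quad\text{if }|s-t|\le R .
\end{equation}
Convolving \eqref{eq:mom} with $\chi$ and using the Cauchy--Schwarz inequality, we get
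\begin{equation}\label{eq:grad}
|\hat J|^2\le C\hat\rho\;\tilde\chi*\nu,\qquad |\nabla_z\hat\rho|^2\le C\hat\rho\;\tilde\chi*(\nu+e),\qquad
\Sigma^2\le C(\tilde\chi*\nu)\,\big(\tilde\chi*(\nu+e)\big).
\end{equation}

\subsection{A local inequality}
Let $Q_z$ be the open unit cube of $\R^{1+n}$ centred at $z$, and let $\varpi(z)=\langle z\rangle^{-n-2}$. This weight is integrable, and the only polynomials in $L^2(\varpi\,dz)$ are the constants.

\begin{lemma}\label{lem:local}
Assume {\rm(K)} and {\rm(S)}. There is $c_0>0$ such that for every $\gamma>0$ one can find $\Lambda\ge2$ with the following property. Every controlled solution on $[-\Lambda,\Lambda]$ with $\|g_z-G\|\le1/\Lambda$ for $\rho$-a.e. $z$ satisfies
\begin{equation}\label{eq:local}
c_0\,\nu(Q_0)\le\Sigma(0)+\gamma\int\varpi\,d\nu+\Lambda\int\varpi\,de .
\end{equation}
If {\rm(L)} also holds, the restriction on $g_z$ can be dropped.
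\end{lemma}

\begin{proof}
The constant $c_0$ is fixed in Step 4 and depends only on the model. Suppose that for some $\gamma$ and each $\Lambda=j\in\mathbb N$, $j\ge2$, there is a counterexample $(f_j,h_j)$. By \eqref{eq:grad}, $\int\varpi\,d\nu_j$ cannot vanish, and by homogeneity we normalize it to $1$. The failure of \eqref{eq:local} and \eqref{eq:grad} give $j\int\varpi\,de_j\le C(1+\int\varpi\,de_j)^{1/2}$. Hence
\begin{equation}\label{eq:contra}
\int\varpi\,d\nu_j=1,\qquad\int\varpi\,de_j\to0,\qquad c_0\,\nu_j(Q_0)-\Sigma_j(0)>\gamma .
\end{equation}
Put $m_j=\hat\rho_j(0)$. By \eqref{eq:grad}, $|\nabla_z\sqrt{\hat\rho_j}|^2\le C\langle z\rangle^{n+2}$ for $|t|\le j-1$. In this region we therefore have, by \eqref{eq:mass} and \eqref{eq:contra},
\begin{equation}\label{eq:poly}
\rho_j(Q_z)\le C(1+m_j)\langle z\rangle^{n+4},\qquad (\nu_j+e_j)(Q_z)\le C\langle z\rangle^{n+2}.
\end{equation}
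Let $O=\{|t|<R,\ |q|<R\}\times\mc M$, with $R$ arbitrarily large. Lemma \ref{lem:compare} and \eqref{eq:mass} provide $f_j^0\ge0$ on $O$ such that, for every $p<\infty$,
\begin{equation}\label{eq:f0}
\mc Kf_j^0=\nt\cdot\big(f_j^0F_0(g_j)\big),\quad \Big\|\sqrt{f_j}-\sqrt{f_j^0}\Big\|_{L^2(O)}\to0,\quad \|f_j^0\|_{L^p(O)}\le C_{p,R}\,m_j .
\end{equation}
We pass to subsequences without further mention.

\smallskip\noindent\emph{Step 1: $m_j$ is unbounded.}
Suppose that $m_j$ is bounded. We claim that $\nu_j\to0$ on compact sets. Under the restriction on $g_z$ this follows from $\nu_j\le j^{-2}\rho_j$.

Otherwise we use (L). By \eqref{eq:poly}, $f_j$ converges vaguely to a measure $f$ of polynomial growth. By \eqref{eq:f0}, $f_j-f_j^0\to0$ in $L^1(O)$, and Lemma \ref{lem:compact} applies to $f_j^0$. So $f_j\to f$ in $L^1_{\rm loc}$. The map $f\mapsto fF_0(g)$ is Lipschitz on the positive cone of $L^1(\mc M)$, so $A^1(f)=0$. By (L), $f=cG$. The claim follows, because $\nu_j\le2\|f_j-\rho_jG\|_{L^1(\mc M)}\,dz$.

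Since $\tilde\chi=o(\varpi)$ at infinity, the claim gives $\tilde\chi*\nu_j(0)\to0$, and so $\Sigma_j(0)\to0$. This contradicts \eqref{eq:contra}. From now on $m_j\to\infty$.

\smallskip\noindent\emph{Step 2: linearization.}
By \eqref{eq:mom} and \eqref{eq:poly}, $\nabla_z\rho_j/m_j\to0$ in distributions, so $\rho_j/m_j$ converges vaguely to a constant. The constant is $1$, because $\hat\rho_j(0)=m_j$ and \eqref{eq:poly} controls the tails. Fix an even probability density $\chi_0\in C_c^\infty(\R^{1+n})$, and set $\mu_j=\int\chi_0\,d\rho_j$. Then $\mu_j/m_j\to1$. Define
\[
\phi_j=\frac{f_j-\mu_jG}{\sqrt{\mu_j}}=a_jG+r_j,\qquad a_j=\frac{\rho_j-\mu_j}{\sqrt{\mu_j}},\qquad r_j=\frac{f_j-\rho_jG}{\sqrt{\mu_j}} .
\]
We have $|r_j|(Q_z\times\mc M)^2\le\nu_j(Q_z)\rho_j(Q_z)/\mu_j$. So the $r_j$ satisfy a uniform polynomial bound and converge vaguely to some $r$. By Fatou's lemma,
\begin{equation}\label{eq:r}
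\int\varpi(z)\,|r|(Q_z\times\mc M)^2\,dz<\infty .
\end{equation}
By \eqref{eq:mom}, $\nabla_za_j$ is a sum of derivatives of order at most one of measures with a uniform polynomial bound. It thus converges to a tempered distribution, and the convergence also holds against $\chi$. As $\int\chi_0a_j=0$, the $a_j$ converge in distributions to some $a$ with $\int\chi_0a=0$. By \eqref{eq:split},
\[
(\partial_t+\Vb\cdot\nabla-\mc L)\phi_j=\mu_j^{-1/2}\,\nt\cdot\big[\rho_j(g_j-G)F_0(g_j)-f_jh_j\big].
\]
On compact sets the two terms in brackets have masses $O(1)$ and $o(\sqrt{\mu_j})$. Hence $\phi=aG+r$ solves $(\partial_t+\Vb\cdot\nabla-\mc L)\phi=0$.

\smallskip\noindent\emph{Step 3: the limit is affine.}
For $(\tau,k)\ne0$, the operator $i\tau+ik\cdot\Vb-\mc L$ has index zero and is injective by (S). It is therefore invertible on $C^\infty(\mc M)$, as is its transpose, and the inverses are smooth in $(\tau,k)$. So the Fourier transform in $z$ of the tempered solution $\nabla_z\phi$ is supported at the origin. It follows that $\phi$, and hence $r$, is a polynomial in $z$. By \eqref{eq:r}, $r$ does not depend on $z$.

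Integrating the equation against $1$ and $\zeta$ now gives $\partial_ta=0$ and $\nabla a=p$, a constant vector. Then $\mc Lr=G\,\Vb\cdot p$, and so
\[
\phi=(p\cdot q)\,G-p\cdot\omega .
\]
In particular $\nabla\hat\rho_j(0)/\sqrt{\mu_j}\to p$ and $\hat J_j(0)/\sqrt{\mu_j}\to-\int\Vb\,(p\cdot\omega)\,d\theta$. By \eqref{eq:dual},
\begin{equation}\label{eq:Sigma}
\Sigma_j(0)\to p\cdot\bD p .
\end{equation}

\smallskip\noindent\emph{Step 4: strong convergence.}
Let $\phi_j^0=(f_j^0-\mu_jG)/\sqrt{\mu_j}$. By \eqref{eq:f0} and the Cauchy--Schwarz inequality, $\phi_j^0-\phi_j\to0$ in $L^1(O)$. Moreover $\mc K\phi_j^0=\nt\cdot Y_j$, where
\[
Y_j=\sqrt{f_j^0/\mu_j}\;\cdot\;\sqrt{f_j^0}\,F_0(g_j).
\]
The first factor is bounded in $L^s(O)$ for every $s<\infty$. The second is bounded in $L^2(O)$, by \eqref{eq:f0} and because $\int f_j|F_0(g_j)|^2d\theta\le C\nu_j$. So $Y_j$ is bounded in $L^s(O)$ for every $s<2$, and Lemma \ref{lem:compact} gives $\phi_j^0\to\phi$ in $L^2(Q_0\times\mc M)$.

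Since $|\sqrt{f_j^0}-\sqrt{\mu_jG}|\le|\phi_j^0|/\sqrt G$, we deduce from \eqref{eq:hell} and \eqref{eq:f0} that
\[
\limsup_j\nu_j(Q_0)\le8\int_{Q_0\times\mc M}\phi^2/G\le C_1|p|^2,
\]
where $C_1$ depends only on the model. Choose $c_0$ so that $c_0C_1$ is the least eigenvalue of $\bD$. Then \eqref{eq:Sigma} contradicts \eqref{eq:contra}.
\end{proof}

\subsection{Coercivity under (S) and (L)}
Take $\gamma=c_0/(2\int\varpi)$, the corresponding $\Lambda$, and $\delta=1/\Lambda$. As $\mc N_\Theta\le4\Theta$, we may assume $\Theta>2\Lambda+2$. Apply \eqref{eq:local} around each $z\in[\Lambda,\Theta-\Lambda]\times\R^n$ and integrate in $z$. This gives
\[
c_0\big(\mc N_\Theta-8\Lambda-8\big)\le\int_\Lambda^{\Theta-\Lambda}\!\!\int\Sigma\,dq\,dt+\frac{c_0}2\mc N_\Theta+C|e| .
\]
Let $\pi=\hat\rho_\Lambda*\eta_\Theta$. Then $|\nabla\log\pi|\le1/\Theta$. Also $\hat\rho_\Lambda\le C\Theta^n\pi$, because $|\nabla\log\hat\rho|\le1$. The bound $|\nabla_z\hat\rho|+|\hat J|\le C\hat\rho$ shows that $\hat\rho_t/\pi$ is bounded on the time interval considered, and it justifies the computation
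\[
\frac d{dt}H(\hat\rho_t|\pi)=-\int\Sigma\,dq-\int\hat J\cdot\nabla\log\pi\,dq\le-\int\Sigma\,dq+\frac C\Theta .
\]
The entropy is nonnegative, and at time $\Lambda$ it is at most $\log(C\Theta^n)$. So $\iint\Sigma\le C\log\Theta$, and \eqref{eq:C1} follows. This proves (1) and the first case of (2).

\subsection{Coercivity under (E)}
Let $\pi=\rho_0*\eta_\Theta$. Let $R_1$ be the law at time $1$ of the free process of Appendix \ref{app:lin}, started from $f_0$. Its transition density and its speed are bounded, so $R_1\le C\Theta^n\pi G$. By \eqref{eq:girs}, $H(f_1|R_1)\le C(1+|e|)$. Hence
\begin{equation}\label{eq:H1}
H_1:=H(f_1|\pi G)\le C(|e|+\log\Theta).
\end{equation}

For $t\ge1$ write $f=uG$. In this subsection, integrals in $(q,\theta)$ are taken against $G\,dq\,d\theta$. Let $\operatorname{div}_GY=G^{-1}\nt\cdot(GY)$ and $\Delta_G=\operatorname{div}_G\nt$. Then $\mc A=\Delta_G+Z\cdot\nt$ with $\operatorname{div}_GZ=0$, and
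\[
\partial_tu+\Vb\cdot\nabla u=\Delta_Gu-\operatorname{div}_GY,\qquad Y=u\,[Z+h-F_0(g)].
\]
Let $P_s=e^{s\Delta_G}$. There is a self-adjoint semigroup $\vec P_s$ on vector fields with $\nt P_s=\vec P_s\nt$ and $|\vec P_sY|\le e^{Cs}P_s|Y|$ \cite{Bakry}. For $\delta\le1$, a superscript $\delta$ denotes convolution with $\eta_\delta$ followed by $P_s$, or by $\vec P_s$, with $s=\delta^4$. Then
\[
\partial_tu^\delta+\Vb\cdot\nabla u^\delta=\Delta_Gu^\delta-\operatorname{div}_GY^\delta+\nabla\cdot c_\delta,\qquad c_\delta=\Vb u^\delta-(\Vb u)^\delta .
\]
Since $\Vb$ is Lipschitz, $\int|c_\delta|\le C\sqrt s=C\delta^2$ at each time. Also $|\nabla\log u^\delta|\le1/\delta$.

For fixed $\delta$ and $\Theta$, the function $u^\delta$ is comparable to $\rho_t*\eta_\delta$, which is $O(\pi)$. Its derivatives in $(q,\theta)$ are $O(u^\delta)$, and it is absolutely continuous in time. We can therefore differentiate $\int u^\delta\log(u^\delta/\pi)$. This entropy is nonnegative. At time $1$ it is at most $H_1+C$, by Jensen's inequality and $\pi*\eta_\delta\le C\pi$. The transport term contributes $-\int u^\delta\Vb\cdot\nabla\log\pi\le C/\Theta$ to its derivative, and $c_\delta$ contributes at most $C\delta$. Thus
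\begin{equation}\label{eq:entd}
\int_1^\Theta\!\!\int\frac{|\nt u^\delta|^2-Y^\delta\cdot\nt u^\delta}{u^\delta}\le H_1+C+C\Theta\delta .
\end{equation}

As $\delta\to0$, $u^\delta\to u$ and $Y^\delta\to Y$ in $L^1$, while $|Y^\delta|^2/u^\delta\le e^{2Cs}(|Y|^2/u)^\delta$. Any weak $L^2$ limit of $Y^\delta/\sqrt{u^\delta}$ equals $Y/\sqrt u$ on $\{u>0\}$, and the norm bound then forces strong convergence. By \eqref{eq:entd}, $\nt\sqrt{u^\delta}$ is bounded in $L^2$, so it converges weakly to $\nt\sqrt u$. We may thus pass to the limit in \eqref{eq:entd}.

The term containing $Z$ integrates to zero. Condition (E) extends by density to $\sqrt v\in H^1(\mc M)$, and we apply it to $v=u/\rho$ at almost every $z$. With $\mc F=\int_1^\Theta\!\int|\nt u|^2/u$, we obtain
\[
\kappa\mc F\le H_1+C+\sqrt{|e|\,\mc F}.
\]
By \eqref{eq:hell} and the Poincar\'e inequality, $\mc N_\Theta\le4+C\mc F$. With \eqref{eq:H1} this gives \eqref{eq:C1}, and (2) is proved.

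\subsection{$\Gamma$-liminf and compactness}
We return to macroscopic units. Let $f^\ve\in\mc Y$ have bounded cost, with controls $h^\ve$ that are optimal up to $o(1)$. By \eqref{eq:C},
\[
\vartheta_\ve:=\ve+\ve^{-1}\mc N_T(f^\ve)=O(\ve|\log\ve|),\qquad\|f^\ve-\rho^\ve G\|\le\sqrt{T\mc N_T(f^\ve)}\le C\vartheta_\ve .
\]
For smooth $\varphi(t,q)$, compactly supported in $q$, put $\Phi=\varphi+\ve\psi\cdot\nabla\varphi$ and $Y_\varphi=\nt(\psi\cdot\nabla\varphi)$. Then
\[
(\ve^{-1}\Vb\cdot\nabla+\ve^{-2}\mc L^\dagger)\Phi=\Vb\otimes\psi:\nabla^2\varphi .
\]
Test the equation in \eqref{eq:Ieps} against $\Phi$ and use \eqref{eq:split}. The quadratic term is
\[
-\ve^{-1}\int\rho^\ve(g^\ve-G)\,F_0(g^\ve)\cdot Y_\varphi=O(\vartheta_\ve).
\]
In the terms without control, replace $f^\ve$ by $\rho^\ve G$ and $\Phi$ by $\varphi$. For $s\le t$ this gives
\begin{equation}\label{eq:test}
\Big[\int\varphi\,d\rho^\ve_\cdot\Big]_s^t-\int_s^t\!\!\int(\partial_t\varphi+\bD:\nabla^2\varphi)\,d\rho^\ve=\int_s^t\!\!\int h^\ve\cdot Y_\varphi\,df^\ve+O\big(\vartheta_\ve\|\nabla\varphi\|_{C^1}\big).
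\end{equation}
Now $h^\ve\cdot Y_\varphi\le\frac14|h^\ve|^2+|Y_\varphi|^2$ and $\langle|Y_\varphi|^2\rangle_G=\nabla\varphi\cdot\bs\nabla\varphi$. If $f^\ve\to f$ weakly, then $f=\rho G$, and each expression in the supremum \eqref{eq:I} is at most $\liminf\mc I_T^\ve(f^\ve)$. This proves (a).

For $\varphi$ independent of time, \eqref{eq:test} gives
\[
\Big|\int\varphi\,d(\rho_t^\ve-\rho_s^\ve)\Big|\le C\|\nabla\varphi\|_{C^1}\big(|t-s|^{1/2}+\vartheta_\ve\big).
\]
Applied to cutoff functions $\varphi(q/R)$, this propagates tightness from time $0$, uniformly in $t$ and $\ve$. It also gives asymptotic equicontinuity. The Arzel\`a--Ascoli argument proves (c).

\subsection{$\Gamma$-limsup}
We will use several times the following fact, obtained by taking $Y=-\nt\Delta_\theta^{-1}U$:
\begin{equation}\label{eq:div}
\int U\,d\theta=0\quad\Longrightarrow\quad U=-\nt\cdot Y\ \text{ with }\ \sup_\theta|Y|\le C\sup_\theta|U| .
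\end{equation}
We may assume that $f=\rho G$ has finite cost. The Riesz theorem applied to \eqref{eq:I} gives $b\in L^2(\rho)$ such that
\begin{equation}\label{eq:riesz}
\partial_t\rho=\nabla\cdot(\bD\nabla\rho-\bs a),\qquad a=\rho b,\qquad \mc I_T(f)=\frac14\int b\cdot\bs b\,d\rho .
\end{equation}
In particular $\rho$ has a weakly continuous version.

Suppose first that $(\rho,a)$ is any smooth solution of the equation in \eqref{eq:riesz} such that $\rho>0$, and that $a$ and all derivatives of $\rho$ and $a$ are $O(\rho)$. As in \cite{BBCCM}, set
\[
f^\ve=\rho G+\ve f_1,\qquad f_1=-\omega\cdot\nabla\rho+\xi\cdot a .
\]
Then $g^\ve=G+O(\ve)$ uniformly, so $f^\ve\in\mc Y$ for small $\ve$. With $h_0=\nt(\psi\cdot b)$, \eqref{eq:split} gives
\[
A^\ve(f^\ve)=-\nt\cdot(\rho Gh_0)+\ve U,\qquad U=G\partial_t\rho+\Vb\cdot\nabla f_1+\ve\partial_tf_1-\rho^{-1}\nt\cdot\big(f_1F_0(f_1)\big).
\]
We have $U=O(\rho)$, and $\int U\,d\theta=0$ by \eqref{eq:dual} and \eqref{eq:riesz}. By \eqref{eq:div} there is an admissible control $h_0+O(\ve)$. Hence $\limsup\mc I_T^\ve(f^\ve)\le\frac14\int b\cdot\bs b\,d\rho$.

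By a diagonal argument, it remains to approximate a general $\rho$ strongly by such pairs without increasing $\int a\cdot\bs a/\rho$. By the superposition principle (Appendix \ref{app:lin}), $\rho_t$ is the law of a process
\[
dq_t=\bs b(t,q_t)\,dt+\sqrt{2\bD}\,d\mathsf W_t ,
\]
with $\mathsf W$ a Brownian motion. We continue it after $T$ with $b=0$. By Girsanov's theorem $\rho_t$ has a density for $t>0$. Let $b^m=b\mathbf 1_{|b|\le m}$ and
\[
q_t^m=q_0+\int_0^t\bs b^m(s,q_s)\,ds+\sqrt{2\bD}\,\mathsf W_t .
\]
The law $\rho^m_t$ of $q^m_t$ and the measure $a^m_t(dq)=\mathbb E[b^m(t,q_t);\,q_t^m\in dq]$ solve the equation in \eqref{eq:riesz}, and $|a^m|\le m\rho^m$. By Jensen's inequality the cost has not increased.

Next convolve with $\eta_\delta$. All spatial derivatives of the pair become $O(\rho^m*\eta_\delta)$, and by the equation so does $\partial_t(\rho^m*\eta_\delta)$. The densities at nearby times are thus comparable. A smooth average over small forward time shifts then gives all the required bounds. By convexity neither operation increases the cost.

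Finally, $q^m\to q$ almost surely, so $\rho^m*\eta_\delta\to\rho*\eta_\delta$ in $L^1$ as $m\to\infty$. Also $\rho*\eta_\delta\to\rho$ in $L^1$ as $\delta\to0$. This proves (b) and the theorem.\qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:proof2}

\subsection{Periodic paths}
Let $f_*$ be smooth, positive and periodic for a lattice of $\R^{1+n}$. Assume that its mean density is one and that $\int A^1(f_*)\,d\theta=0$. We claim that coercivity on $\mc X$ implies
\begin{equation}\label{eq:per}
\operatorname{mean}\big(\rho_*\|g_*-G\|^2\big)\le C\,\|A^1(f_*)\|_\infty^2/\inf f_* .
\end{equation}
Coercivity on $\mc X_\delta$ is enough if $\sup_z\|g_*-G\|<\delta$.

The current $\mathbf j=\int(1,\Vb)f_*\,d\theta$ is divergence free in $z$. Let $(1,c)$ be its mean. Then $\mathbf j=(1,c)+\operatorname{div}_z\Psi$, for the periodic antisymmetric matrix $\Psi_{k\ell}=\Delta_z^{-1}(\partial_\ell\mathbf j_k-\partial_k\mathbf j_\ell)$. Set
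\[
\varrho=\eta_R(q-ct),\qquad f=\varrho f_*+G\,(1,\zeta)\cdot\Psi\nabla_z\varrho .
\]
The current of $f$ is $\varrho(1,c)+\operatorname{div}_z(\varrho\Psi)$, which is divergence free. So for large $R$, $f$ is a path of probability densities, and $A^1(f)=\varrho A^1(f_*)+O(\varrho/R)$ has zero integral in $\theta$. Bound its cost by \eqref{eq:div} and apply \eqref{eq:C} with $\ve=1$ and $T=R$. Dividing by $R$ and letting $R\to\infty$ gives \eqref{eq:per}.

If $A^1(f_*)=0$, then \eqref{eq:per} gives $f_*=\rho_*G$, and \eqref{eq:mom} shows that $\rho_*$ is constant. If $u\ne0$ violates (S), then $u\notin\mathbb CG$. For $f_*=G+s\operatorname{Re}(e^{i(\tau t+k\cdot q)}u)$ with $s$ small, the left side of \eqref{eq:per} is then at least $cs^2$ and the right side is $O(s^4)$. This is impossible, which proves (1).

\subsection{Modulated waves}\label{sec:waves}
Let $g_*(q,\theta)$ be smooth, positive and periodic in $q$. Assume that $\int g_*\,d\theta=1$ and that $J_*=\int\Vb g_*\,d\theta$ does not depend on $q$. Let $g_s=G+s(g_*-G)$. For a Lipschitz function $s:[0,T]\to[0,1]$, set
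\begin{equation}\label{eq:mod}
f^\ve=\eta(q-y(t))\,g_{s(t)}(q/\ve,\theta),\qquad \ve\dot y=sJ_*,\quad y(0)=0 .
\end{equation}
By homogeneity,
\[
A^\ve(f^\ve)=\ve\dot s\,\eta\,(g_*-G)+g_s(\Vb-sJ_*)\cdot\nabla\eta+\ve^{-1}\eta\,A^1(g_s),
\]
and each term has zero integral in $\theta$. So \eqref{eq:div} gives
\begin{equation}\label{eq:modcost}
\mc I_T^\ve(f^\ve)\le C\int_0^T\big(\ve^2\dot s^2+1+\ve^{-2}\|A^1(g_{s(t)})\|_\infty^2\big)\,dt,
\end{equation}
where $C$ depends on $g_*$ only through its upper and lower bounds.

Suppose that $A^1(g_*)=0$ and $J_*\ne0$. Take $s=1$ on $[T/2,T/2+\ve]$, $s=0$ at distance at least $\ve^2$ from this interval, and $s$ affine in between. Since $A^1(g_0)=A^1(g_1)=0$, the cost is bounded. The paths converge strongly to
\[
f=\eta\big(q-J_*\mathbf 1_{t>T/2}\big)\,G .
\]
This path has no continuous version, so $\mc I_T(f)=\infty$. Thus \emph{a stationary wave with nonzero current violates the liminf inequality}.

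Now let $g_*$ be a second equilibrium. If $J_*\ne0$, the construction above applies. If $J_*=0$, take $s\equiv1$: the fixed path $\eta g_*$ has bounded cost and is not of the form $\rho G$. This proves (2).

\subsection{A marginally dissipative interaction}
Let $\theta=(\alpha,\beta)\in(\R/2\pi\mathbb Z)^2$, $B=0$, $F=\nt W$, and
\[
V=(2\lambda\sin\beta,\ \cos2\beta),\qquad \sA=-\Delta_\theta,\qquad \sT=2\lambda\sin\beta\,\partial_\alpha,
\]
with $\lambda$ large. Brackets denote the scalar product of $L^2(d\theta)$, for which $\sT$ is antisymmetric. We identify $W$ with its integral operator. It will be symmetric and nonnegative, commute with translations in $\alpha$, and vanish on functions of $\beta$ alone. Then $G=1$, $\Vb=V$ and $\mc L=-\sA(1+W)$. Condition (K) holds, with $\psi=\sA^{-1}V$.

The equilibrium is unique. Indeed, an equilibrium $g$ is proportional to $e^{-Wg}$, so
\[
0\le\int(g-1)\log g=-\langle g-1,W(g-1)\rangle\le0 .
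\]

Let $c_{k,l}=\cos(k\alpha+l\beta)$, so that $\sT c_{k,l}=\lambda k(c_{k,l+1}-c_{k,l-1})$. Define
\[
v_1=c_{1,0}+c_{1,1},\qquad v_2=32c_{2,1}+5c_{2,2},\qquad s_k=-\sA^{-1}\sT v_k,\qquad w_k=s_k-v_k .
\]
Explicitly, $s_1=\lambda(\frac12c_{1,-1}+c_{1,0}-\frac12c_{1,1}-\frac15c_{1,2})$, and the coefficient of $c_{2,3}$ in $s_2$ is $-10\lambda/13$. For $k=1,2$, let $\mathsf H_k$ be the closed span of $\{c_{k,l}\}_{l\in\mathbb Z}$. Let $\mathsf E_k$ be the span of those with $k-2\le l\le k+1$. It contains $v_k$ and $s_k$.

\begin{lemma}\label{lem:S}
For large $\lambda$ and $k=1,2$, there is a symmetric operator $\sS>1$ on $\mathsf E_k$ such that $\sS v_k=s_k$ and $\sA\sS+\sS\sA$ is nonnegative with kernel $\R v_k$.
\end{lemma}

\begin{proof}
Write $v=v_k=x\,c_{k,k-1}+y\,c_{k,k}$, and let $a<a'$ be the eigenvalues of $\sA$ on these two modes. They span the plane $\mathsf P={\rm Span}(v,\sA v)$. Prescribe $\sS v=s_k$ and $\sS\sA v=\sT v$. Both $\langle\sA v,\sS v\rangle$ and $\langle v,\sS\sA v\rangle$ vanish, while
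\[
\langle v,\sS v\rangle=\tfrac12\lambda kxy\,(1/a-1/a'),\qquad\langle\sA v,\sS\sA v\rangle=\tfrac12\lambda kxy\,(a'-a).
\]
So the form of $\sS$ on $\mathsf P$ is symmetric, and it exceeds $1$ for large $\lambda$. Complete $\sS$ to a symmetric operator whose diagonal block on $\mathsf E_k\ominus\mathsf P$ is $M\,{\rm Id}$. For large $M$ we have $\sS>1$.

By construction $(\sA\sS+\sS\sA)v=0$. Consider $\sA\sS+\sS\sA$ on the complement $\R c_{k,k}\oplus(\mathsf E_k\ominus\mathsf P)$ of $\R v$. Its diagonal blocks are a positive number and $2M\sA$, and its other entries do not depend on $M$. It is therefore positive definite there for large $M$.
\end{proof}

Fix such a $\lambda$. Let $W_k^0$ equal $\sS-1$ on $\mathsf E_k$ and $0$ on $\mathsf H_k\ominus\mathsf E_k$, so that $W_k^0v_k=w_k$. We extend any operator on $\mathsf H_k$ to $L^2$ by letting it act with the same matrix on the functions $\sin(k\alpha+l\beta)$, and by zero on the other $\alpha$-frequencies. The extension commutes with translations in $\alpha$.

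\begin{lemma}\label{lem:cubic}
Let $v=v_1+v_2$ and $w=w_1+w_2$. Then
\[
\gamma_k:=-\int v\,\nt w\cdot\nt v_k>0\qquad(k=1,2).
\]
Moreover $\iota_k:=\int v_k\,\partial_\beta w_k\sin2\beta$ equals $-\lambda/40$ for $k=1$ and $240\lambda/13$ for $k=2$.
\end{lemma}

\begin{proof}
We have $\gamma_k=\frac12\int v^2\sA v_k-t_k$, where $t_k=\int v\,\nt(s_1+s_2)\cdot\nt v_k$. The first term is positive, because all Fourier coefficients involved are nonnegative and $(1,0)+(1,1)=(2,1)$. Next, $t_1+t_2=-\frac12\int v^2\,\sT v=0$. Finally,
\[
\int c_{1,i}\,\nt c_{1,j}\cdot\nt c_{2,l}=\tfrac14(2+jl)\,\mathbf 1_{l=i+j},
\]
and only such terms contribute to $t_2$. Hence
\[
t_2=\tfrac\lambda4\big[32\,(2-\tfrac32)+5\,(-2-\tfrac65)\big]=0,
\]
and so $t_1=0$ as well.

The integral $\int c_{k,i}\,\partial_\beta c_{k,j}\sin2\beta$ is $\mp j/4$ if $j=i\pm2$, and zero otherwise. This gives $\iota_1=\frac\lambda{10}-\frac\lambda8$ and $\iota_2=32\cdot\frac34\cdot\frac{10\lambda}{13}$.
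\end{proof}

For a function $w$, define
\[
\mathsf U_wu=(\sT+\sA)^{-1}\nt\cdot(u\nt w),
\]
where the inverse is taken on functions of zero mean. If $w$ is even under $\theta\mapsto-\theta$, then $\mathsf U_w$ preserves even functions. Note that $\mathsf U_{w_k}1=v_k$. Testing against $\cos2\beta$ gives
\begin{equation}\label{eq:drift}
\int\cos2\beta\ \mathsf U_wu=\frac12\int u\,\partial_\beta w\,\sin2\beta .
\end{equation}

\subsection{A stationary wave in a dissipative model}
We prove (3). Take $v,w$ as in Lemma \ref{lem:cubic}. For small $\delta>0$, let
\[
g=(1-\delta\mathsf U_w)^{-1}1=1+\delta v+\delta^2\mathsf U_wv+O(\delta^3),
\]
the expansion being valid in $C^2$. This is a smooth, positive, even probability density, and
\begin{equation}\label{eq:g}
(\sT+\sA)g=\delta\,\nt\cdot(g\nt w).
\end{equation}
By \eqref{eq:drift}, the second component of $\int Vg$ is $\frac12\delta^2(\iota_1+\iota_2)+O(\delta^3)$, which is nonzero.

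We now adjust the interaction so that $Wg=\delta w$. Let $\delta u_k$ be the projection of $g$ on $\mathsf H_k$, so that $u_k=v_k+O(\delta)$. We use the BFGS formula of numerical optimization:
\[
W_k=W_k^0-\frac{W_k^0u_k\otimes W_k^0u_k}{\langle u_k,W_k^0u_k\rangle}+\frac{w_k\otimes w_k}{\langle u_k,w_k\rangle}\quad\text{on }\mathsf H_k,\qquad W=W_1+W_2 .
\]
Both denominators tend to $\langle v_k,W_k^0v_k\rangle>0$. So $W_k$ is symmetric, and it is nonnegative by the Cauchy--Schwarz inequality. It maps $\mathsf H_k$ into $\mathsf E_k$, so its kernel is a trigonometric polynomial. Also $W_k=W_k^0+O(\delta)$ and $W_ku_k=w_k$.

Hence $Wg=\delta w$, and \eqref{eq:g} becomes $\sT g=\mc D(g)$. Therefore $g_*(q,\theta)=g(\alpha+q_1,\beta)$ solves $A^1(g_*)=0$, with density one and a constant nonzero current. By Section \ref{sec:waves}, it only remains to check (D).

Condition (D) asks that $\mathsf Q(u)=\langle\sA u,(1+W)u\rangle$ be positive on nonzero functions of zero mean. This form splits over $\alpha$-frequencies, and over sines and cosines. So it suffices to consider $\mathsf H_1$ and $\mathsf H_2$. Pair \eqref{eq:g} with $u_k$. Since $\langle u_k,\sT g\rangle=\delta\langle u_k,\sT u_k\rangle=0$, we find
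\[
\mathsf Q(u_k)=\langle\sA u_k,u_k+w_k\rangle=-\int(g-1)\,\nt w\cdot\nt u_k=\gamma_k\delta+O(\delta^2).
\]
By Lemma \ref{lem:S}, at $\delta=0$ the form is nonnegative on $\mathsf H_k$, has kernel $\R v_k$, and is $H^1$-coercive on $v_k^\perp$. Write $u\in\mathsf H_k$ as $xu_k+u'$ with $u'\perp v_k$. Then
\[
\mathsf Q(u)\ge(\gamma_k\delta-C\delta^2)x^2-C\delta|x|\,\|u'\|_{H^1}+c\|u'\|_{H^1}^2 .
\]
As $\gamma_k>0$, this is positive definite for small $\delta$. This proves (3).

\subsection{Drift created by a neutral mode}
For (4), take $W=W_1^0$. The function $v'=\mathsf U_{w_1}v_1$ has $\alpha$-frequencies $0$ and $\pm2$, so $Wv'=0$. For $g=1+\delta v_1+\delta^2v'$ we get, using \eqref{eq:drift} and parity,
\[
\sT g-\mc D(g)=-\delta^3\,\nt\cdot(v'\nt w_1),\qquad\int Vg=\delta^2J',\qquad J'=(0,-\lambda/80).
\]
Fix $\mu>0$. Use \eqref{eq:mod} with $s\equiv1$, $g_*=g(\alpha+q_1,\beta)$ and $\delta^2=\mu\ve$. Then $f^\ve/f\to1$ uniformly, where $f=\eta(q-\mu tJ')$. Since $\ve^{-2}\delta^6\to0$, \eqref{eq:modcost} bounds $\limsup\mc I_T^\ve(f^\ve)$ by a constant independent of $\mu$.

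In \eqref{eq:riesz}, the centre of mass moves with velocity $\int\bs b\,d\rho_t$. So Jensen's inequality gives $\mc I_T(f)\ge\frac14T\mu^2J'\cdot\bs^{-1}J'$. Taking $\mu$ large proves (4).\qed

\section{Future work and open questions}\label{sec:open}

\subsection{The Liouville property}
Near $G$, our criterion for coercivity is necessary and sufficient. Globally a gap remains: we assume (L) for solutions of polynomial growth, and we prove its necessity only for periodic ones. We have not verified (L) itself in an interacting model, since Corollary \ref{cor} goes through (E). We expect that (E) implies (L).

\subsection{Critical and ordered phases}
With several equilibria, Theorem \ref{thm:1} gives the limit near each one that satisfies (K) and (S), and Theorem \ref{thm:2} shows that $\mc I_T$ is not the global limit. We do not identify that limit. In particular the Vicsek model with $K\ge n$ remains open.

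\appendix

\section{Linear kinetic equations}\label{app:lin}

The \emph{free process} on $\R^n\times\mc M$ has generator $\Vb\cdot\nabla+\mc A$. We use three known results.

\smallskip\noindent\emph{Superposition} \cite[Section 2]{Tre}. Consider a probability solution of a Fokker--Planck equation whose coefficients are integrable against it in space-time. It has a weakly continuous version, and this version is the family of marginals of a solution of the associated martingale problem. We apply this after embedding $\mc M$ in a Euclidean space.

\smallskip\noindent\emph{Girsanov's theorem.} Adding a bounded measurable drift in $\theta$ to the free process gives a well-posed martingale problem. On a bounded time interval, the density of its solution $P'$ with respect to the free law has all moments bounded, uniformly in the starting point. If $P$ has the same initial law as $P'$ and a further drift $h$ in $\theta$, then
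\begin{equation}\label{eq:girs}
H(P|P')\le\frac14\,\mathbb E^P\!\int|h|^2dt .
\end{equation}
To see this, stop when $\int|h|^2dt$ reaches a given level, and use lower semicontinuity of the entropy.

\smallskip\noindent\emph{H\"ormander's theorem} \cite{Hor,IK}. Iterated brackets of $\partial_t+\Vb\cdot\nabla$ with vector fields $X_1,\dots,X_l$ on $\mc M$ give $(X_1\cdots X_lV)\cdot\nabla$. So (V) is the bracket condition. Consequently $\mc K$ is hypoelliptic, and the free process has a smooth transition density. By translation invariance, finite speed and the Markov property, this density is uniformly bounded for times $t\ge1$. Moreover \cite[Section 3]{Hor}, for each compact set there are $s_0>0$ and $C$ such that smooth $\phi$ supported in it satisfy
\begin{equation}\label{eq:hor}
\|\phi\|_{H^{s_0}}\le C\big(\|\phi\|_{L^2_zH^1_\theta}+\|(\partial_t+\Vb\cdot\nabla)\phi\|_{L^2_zH^{-1}_\theta}\big).
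\end{equation}

\smallskip
In particular, a controlled solution has a density after its initial time. Below, $O=\{|t|<R,\ |q|<R\}\times\mc M$.

\begin{lemma}\label{lem:compare}
For every $R$ there is a ball $\mc B\subset\R^n$ with the following property. For each controlled solution on $[-R-1,R]$, there is $f^0\ge0$ with $\mc Kf^0=\nt\cdot(f^0F_0(g))$ on $O$ and, for all $p<\infty$,
\[
\big\|\sqrt f-\sqrt{f^0}\big\|_{L^2(O)}^2\le e([-R-1,R]\times\mc B),\qquad\|f^0\|_{L^p(O)}\le C_{p,R}\,\rho_{-R-1}(\mc B).
\]
\end{lemma}

\begin{proof}
Represent $f$ by a measure on paths. Let $P$ be its restriction to the paths starting in $\{|q|\le R+(2R+1)\|\Vb\|_\infty\}$. By finite speed, the marginals of $P$ agree with $f$ on $O$, and its paths stay in a fixed ball $\mc B$.

Let $P'$ have the same initial measure as $P$ and the bounded drift $-F_0(g_z)$, for a fixed Borel version of $g$. Let $f^0$ be its marginals. The first bound follows from \eqref{eq:girs} and the inequality $\|\sqrt\mu-\sqrt{\mu'}\|_2^2\le H(\mu|\mu')$ for measures of equal mass.

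For the second, let $1<p<\infty$ and $t\ge-R$, and let $p'$ be the conjugate exponent. By H\"older's inequality and the bound on the free transition density, $\mathbb E^{P'}_x|\varphi(q_t,\theta_t)|\le C_{p,R}\|\varphi\|_{L^{p'}}$ for every starting point $x$. Integrate in $x$ and use duality.
\end{proof}

\begin{lemma}\label{lem:compact}
Suppose that $\phi_j\to\phi$ in distributions on $O$ and $\mc K\phi_j=\nt\cdot Y_j$, where $Y_j$ is bounded in $L^p(O)$ for every $p<2$. Then $\phi_j\to\phi$ in $L^2_{\rm loc}(O)$.
\end{lemma}

\begin{proof}
For $Y\in C_c^\infty(O)$, let $\mc GY$ be the solution of $\mc K\mc GY=\nt\cdot Y$ that vanishes at $t=-R$. Fix a cutoff $\vartheta\in C_c^\infty(O)$. The energy estimate bounds $\mc GY$ in $L_z^2H^1_\theta$ by $C\|Y\|_2$. By \eqref{eq:hor}, $\vartheta\mc G$ is bounded from $L^2$ to $H^{s_0}$.

The free semigroup is bounded on $C^1$ for bounded times. By duality and Sobolev embedding, $\vartheta\mc G$ is bounded from $L^1$ to some $H^{-m}$. By interpolation, for $p<2$ close to $2$ it is bounded from $L^p$ to a Sobolev space of positive order. So $(\mc GY_j)$ is relatively compact in $L^2_{\rm loc}$.

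The differences $\phi_j-\mc GY_j$ are annihilated by $\mc K$, and are locally bounded in a negative Sobolev space. By hypoellipticity and the closed graph theorem, they are locally bounded in $C^1$. The lemma follows.
\end{proof}

\section{Linearized operator and examples}\label{app:ex}

\subsection{Relations between the conditions}
Expanding (E) to second order at $v=1$ gives (D).

Assume (D). The form $\operatorname{Re}\int G^{-1}\bar u\,\mc Lu$ is unchanged by adding a multiple of $G$ to $u$, so it is negative unless $u\in\mathbb CG$. It vanishes if $\mc Lu=i(\tau+k\cdot\Vb)u$. In that case $u=cG$ and $c(\tau+k\cdot\Vb)=0$. This gives (S) and $\ker\mc L=\R G$. For $p\ne0$ and $u=G\,p\cdot\psi$, we also have $p\cdot\bD p=-\int G^{-1}u\,\mc Lu>0$. So (K) holds.

\subsection{Proof of Corollary \ref{cor}}
Write $I(v)=\langle|\nt v|^2/v\rangle_G$.

(1) If $\|F\|_\infty\le1$, the elliptic Harnack inequality bounds $G$ above and below in terms of $\mc M$ and $B$. By \eqref{eq:hell} and the Poincar\'e inequality,
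\[
|\langle F_0(vG)\cdot\nt v\rangle_G|\le\|F\|_\infty\|vG-G\|\sqrt{I(v)}\le C\|F\|_\infty I(v).
\]
So (E) holds for small $\|F\|_\infty$.

(2) Let $m=\int\theta v\,d\theta$. Since $\Delta_\theta\theta=-(n-1)\theta$, we have
\[
\int F_0(v)\cdot\nt v\,d\theta=-K(n-1)|m|^2 .
\]
The sharp logarithmic Sobolev inequality on $\mathbb S^{n-1}$, $n\ge2$, reads $I(v)\ge2(n-1)\int v\log v$ \cite[Section 5.7]{BGL}. The moments
\[
\int\theta_1^{2l}\,d\theta=\frac{(2l-1)!!}{n(n+2)\cdots(n+2l-2)}\le\frac{(2l-1)!!}{n^l}
\]
give $\int e^{p\cdot\theta}d\theta\le e^{|p|^2/(2n)}$. The entropy inequality with $p=nm$ then yields $\int v\log v\ge n|m|^2/2$. Thus $I(v)\ge n(n-1)|m|^2$, and (E) holds with $\kappa=1-\max(K,0)/n$ when $K<n$.

Both $\mc L$ and $\mc L^\dagger$ act on the coordinates of $\theta$ as multiplication by $-(n-1)(1-K/n)$. This gives $\psi$, $\bD$ and $\bs$, and shows that $\psi$ does not exist for $K=n$.

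For $K>n$, let $c(x)$ be the mean of $\theta_1$ under the density proportional to $e^{x\theta_1}$. Since $c(0)=0$, $c'(0)=1/n$ and $c\le1$, the equation $x=Kc(x)$ has a positive root. This gives a second equilibrium. The argument of Section \ref{sec:waves} does not use the sign of $\bD$, so the liminf inequality fails.\qed

\begin{remark}
Theorem \ref{thm:1}(1) does apply to models with several equilibria. On the circle, take $B=0$ and $W=-K[\cos(\theta-\theta')+\cos2(\theta-\theta')]$. The uniform state satisfies (D) for $K<2$. For $K=2$, the free energy $\int g\log g+\frac12\langle g,Wg\rangle$ of $g=1+s(\cos\theta+\cos2\theta)$ is $-s^3/8+O(s^4)$. So for $K$ slightly below $2$, its minimizer is another equilibrium.
\end{remark}

\end{document}
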